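\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hei}{\mathcal{H}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\mm}{/\!\!/}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corl}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
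\newtheorem{remark}[theorem]{Remark}

\title{\normalsize\bf NILPOTENT K-THEORY AND COCYCLES OF COSIMPLICIAL GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $B(q,U)$ be the infinite loop space representing $q$-nilpotent K-theory. We compute this theory after inverting the Bott element, for every $q\geq3$. We show that $B(q,U)$ is the product of $BU$, of rational Eilenberg--MacLane spaces, and of a space whose homotopy groups are both torsion and Bott torsion. In particular $\pi_{2n}B(q,U)$ modulo torsion is $\Z\oplus\Q^{n-1}$, whereas it is $\Z^n$ in the commutative case $q=2$.

The proof rests on a formula for any reduced cosimplicial group $L$ of finitely generated nilpotent groups of bounded class: modulo $p$, the periodic theory attached to $B(L,U)$ consists of the locally constant functions on the $p$-adic 1-cocycles of $L$. We obtain the same formula for $O$ and $Sp$, and we prove that the periodic theories defined by the derived series are ordinary K-theory from the metabelian stage on.
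\end{abstract}

\section{Introduction}

Let $L$ be a cosimplicial group whose terms are finitely generated, and let $G$ be a topological group. The spaces $\Hom(L_n,G)$ form a simplicial space, with geometric realization $B(L,G)$. For the cosimplicial group $F$ of free groups this is the classifying space $BG$, and the quotients $F/\Gamma^q$ by the descending central series give the filtration
\[B(2,G)\subset B(3,G)\subset\cdots\subset BG\]
of A. Adem, F. Cohen and E. Torres Giese \cite{ACT}. For the infinite unitary group, A. Adem, J. M. G\'omez, J. Lind and U. Tillmann \cite{AGLT} proved that $B(q,U)$ is an infinite loop space having $BU$ as a factor. It represents \emph{$q$-nilpotent K-theory}, the K-theory of vector bundles whose transition functions generate, at each point, a nilpotent group of class less than $q$. B. Villarreal \cite{V} obtained infinite loop spaces $B(L,U)$ for a large class of $L$, including the quotients $F/F^{(q)}$ by the derived series.

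These results raise the problem of identifying the new cohomology theories. It has been solved for the commutative K-theory of \cite{AG}, which is the case $q=2$, by S. Gritschacher \cite{Gr} for $U$ and by S. Gritschacher and M. Hausmann \cite{GH} for $O$. For $q\geq 3$, M. Bergeron and L. Silberman \cite{BS} showed that the identity component of $\Hom(F_n/\Gamma^q_n,U(m))$ does not depend on $q$, so the problem is to understand the other components. O. Antol\'in Camarena and B. Villarreal \cite{AV} did this for $SU(2)$, $SO(3)$ and $U(2)$. To our knowledge, no group $\pi_iB(q,U)$ with $i\geq2$ and $q\geq3$ has been computed.

When $L_0$ is trivial there is a commutative $ku$-algebra $k(L)$ whose reduced part has infinite loop space $B(L,U)$. Write $k(q)=k(F/\Gamma^q)$, and let $\beta$ be the Bott element. Gritschacher's theorem is that $k(2)\simeq ku\wedge\CP^\infty_+$. Thus $\pi_{2n}B(2,U)\cong\Z^n$ and
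\[\pi_*k(2)[\beta^{-1}]\cong\{f\in\Q[x]\mid f(\Z)\subset\Z\}[\beta^{\pm1}].\]
Our main result treats all the remaining values of $q$.

\begin{theorem}\label{main}
Let $q\geq3$. There is an equivalence of infinite loop spaces
\[B(q,U)\simeq BU\times\prod_{n\geq2}K(\Q^{n-1},2n)\times\Omega^\infty\T_q,\]
where $\T_q$ is a $1$-connected $ku$-module, and every element of $\pi_*\T_q$ has finite order and is annihilated by a power of $\beta$. Moreover, there is a ring isomorphism
\[\pi_*k(q)[\beta^{-1}]\cong\{f\in\Q[x]\mid f(0),f(1)\in\Z\}[\beta^{\pm1}],\]
under which $k(2)\to k(q)$ induces the inclusion.
\end{theorem}

\noindent In terms of the represented theory, for a finite pointed complex $X$ and $q\geq3$ we get
\[\colim_j\,[\Sigma^{2j}X,B(q,U)]\cong\widetilde K^0(X)\otimes\{f\in\Q[x]\mid f(0)=0,\ f(1)\in\Z\},\]
where the colimit is taken along the Bott map.

The sets $\Z$ and $\{0,1\}$ in these formulas are the sets of 1-cocycles of $F/\Gamma^2$ and $F/\Gamma^q$. It was shown in \cite{V} that each 1-cocycle $b\in Z^1(L)$ defines a principal $G$-bundle over $B(L,G)$. We prove that, once $p$-adic cocycles are allowed, these bundles account for the whole periodic theory modulo $p$. In the next statement $k_G(L)$ is the version of $k(L)$ for $G$, the spectrum $K_G$ is $KU$, $KO$ or $KSp$, and $C(-,-)$ denotes locally constant functions.

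\begin{theorem}\label{cocycles}
Let $L$ be a finitely generated cosimplicial group with $L_0$ trivial and all $L_n$ nilpotent of bounded class. Let $L^\wedge_p$ be its pro-$p$ completion. For $G=U$, $O$ or $Sp$, evaluation at cocycles gives an isomorphism
\[\pi_*\big(k_G(L)[\beta^{-1}]/p\big)\cong C\big(Z^1(L^\wedge_p),\pi_*(K_G/p)\big).\]
\end{theorem}

\begin{corl}\label{classical}
Let $G$ be $U$, $SU$, $O$, $SO$ or $Sp$, and let $q\geq3$. Then $B(2,G)\to B(q,G)$ is a rational equivalence, while $B(q,G)\to BG$ induces an isomorphism on $v_1$-periodic homotopy groups at every prime.
\end{corl}

To prove Theorem \ref{cocycles} we replace $L$ by its finite quotients. Earlier results of this kind are due to C. Okay and B. Williams \cite{OW} for commuting elements, and to T. Lawson \cite{L1} for representation rings of nilpotent groups. We then apply the Atiyah--Segal completion theorem and the $K(1)$-local Eilenberg--Moore theorem of \cite{HL,BCSY}.

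In the second part of the paper we deduce Theorem \ref{main}. The rational factors come from the representations of the Heisenberg group, which make a generator of $\pi_4B(2,U)$ infinitely divisible. We do not compute the torsion groups $\pi_*\T_q$ in closed form. We identify $\pi_*(\T_q/\beta)$ with the homology of an explicit complex of representation rings, we compute $\pi_2B(3,U)$, and we show that the torsion distinguishes consecutive stages of the filtration.

\begin{theorem}\label{strict}
For every $q\geq2$, the map $\pi_2B(q,U)\to\pi_2B(q+1,U)$ is not surjective.
\end{theorem}

In the last part we consider the derived series, where the rational factors disappear as well.

\begin{theorem}\label{solvable}
Let $G$ be $U$, $O$ or $Sp$, and let $q\geq2$. The map $k_G(F/F^{(q)})\to k_G(F)$ is a rational equivalence, and it becomes an equivalence after inverting $\beta$. Hence the periodic theory represented by $B(F/F^{(q)},G)$ is ordinary K-theory.
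\end{theorem}

\section{Periodic K-theory of Cosimplicial Groups}

Limits and colimits of spaces, groupoids and spectra are meant in the homotopy sense. We write $Y\mm Q$ for an action groupoid and $B\Gamma=*\mm\Gamma$. A cosimplicial group $L$ is \emph{reduced} if $L_0$ is trivial. We often use the skeletal spectral sequence $H_s(\pi_tX_\bullet)\Rightarrow\pi_{s+t}|X_\bullet|$ of a simplicial spectrum. It shows that a map inducing isomorphisms on all the groups $H_s(\pi_t)$ is an equivalence on realizations.

\subsection{The Spectrum $k_G(L)$}

Let $G=\colim_m G(m)$ be $U$, $O$ or $Sp$. Let $\Vect_G(\Delta^t)$ be the groupoid of complex, real or quaternionic vector bundles with metric over the $t$-simplex.

\begin{defi}
For a groupoid $X$, let $k_G(X)$ be the connective spectrum obtained by group completing the $E_\infty$-space $|[t]\mapsto\Fun(X,\Vect_G(\Delta^t))|$ under direct sum. For a finitely generated group $\Gamma$ put $k_G(\Gamma)=k_G(B\Gamma)$. For a finitely generated cosimplicial group $L$ put $k_G(L)=|k_G(L_\bullet)|$. We omit the subscript when $G=U$.
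\end{defi}

For $X=B\Gamma$ the $E_\infty$-space above is $\coprod_m\Hom(\Gamma,G(m))_{hG(m)}$, so $k(\Gamma)$ is G. Carlsson's deformation K-theory. Tensor product makes $k(\Gamma)$ a commutative $ku$-algebra, $k_O(\Gamma)$ a commutative $ko$-algebra, and $k_{Sp}(\Gamma)$ a $k_O(\Gamma)$-module \cite{L2,GGN}. The Bott element $\beta$ has degree $2$ for $U$ and degree $8$ otherwise, and $K_G=k_G(1)[\beta^{-1}]$. Interchanging $\Fun(X,-)$ with geometric realization gives the topological Atiyah--Segal map (compare \cite{R})
\[\alpha\colon k_G(X)\longrightarrow K_G^X.\]
It is natural in $X$ and compatible with products. We use the following known facts.

\begin{enumerate}
\item[(K1)] The cofiber $k(\Gamma)/\beta$ is the spectrum associated with the topological abelian monoid $\coprod_m\Hom(\Gamma,U(m))/U(m)$ \cite{L3}. In particular, for $A$ free abelian the natural map $ku\wedge\Hom(A,S^1)_+\to k(A)$ is an equivalence.
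\item[(K2)] For $P$ finite, $\pi_*k_G(P)[\beta^{-1}]$ is the $P$-equivariant K-theory of a point. On homotopy groups $\alpha$ is completion at the augmentation ideal of the representation ring, which is $R(P)$ for $G=U$ and $RO(P)$ otherwise \cite{AS}.
\end{enumerate}

\begin{lemma}\label{deloop}
Let $L$ be reduced and let $\tilde k_G(L)$ be the fiber of $k_G(L)\to k_G(1)$. Then $\Omega^\infty\tilde k_G(L)\simeq B(L,G)$.
\end{lemma}
\begin{proof}
We argue as in \cite[Section 2]{Gr}. The simplicial spaces $\Hom(L,G(m))$ are proper \cite{V}, and group completion commutes with realization. Hence $k_G(L)$ is the group completion of $\coprod_mB(L,G(m))_{hG(m)}$, whose terms are connected since $L$ is reduced. By the group completion theorem, $\Z\times B(L,G)_{hG}\to\Omega^\infty k_G(L)$ is a homology isomorphism. The linear isometries operad acts on the connected space $B(L,G)_{hG}$, so this space is simple and the map is an equivalence. Now take fibers over $\Z\times BG$.
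\end{proof}

The infinite loop structure of \cite{AGLT,V} is obtained in the same way from homotopy orbits under $\Sigma_m$, and the inclusions $\Sigma_m\subset G(m)$ identify it with ours.

Recall that $Z^1(L)=\{b\in L_1\mid d^1b=d^2b\cdot d^0b\}$. For reduced $L$ this set is the groupoid of descent data for the cosimplicial groupoid $BL$. In other words,
\begin{equation}\label{tot}
Z^1(L)\simeq\lim_{\Delta}BL\simeq\lim_{\Delta_{\leq m}}BL\qquad(m\geq2).
\end{equation}
So a cocycle $b$ gives compatible maps $*\to BL_n$, and therefore an \emph{evaluation map} $k_G(L)\to k_G(1)$.

Let $\Theta_n$ be the graph with vertices $0,1$ and edges $\varepsilon_0,\dots,\varepsilon_n$ from $0$ to $1$. These form a cosimplicial graph, and $F_n=\pi_1(\Theta_n,0)$ is free on the loops $a_i=\varepsilon_{i-1}\varepsilon_i^{-1}$. We identify a graph with its edge-path groupoid, so that $BF\simeq\Theta$. The two cocycles $a_1^0$ and $a_1^1$ of $F$ correspond to the two vertices. We call their evaluation maps $\ev_0$ and $\ev_1$, for $F$ and for any quotient of $F$.

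\begin{lemma}\label{free}
The map $(\ev_0,\ev_1)$ identifies $k_G(F)$ with $k_G(1)\times_{H\Z}k_G(1)$. In particular $k_G(F)[\beta^{-1}]\simeq K_G\times K_G$.
\end{lemma}
\begin{proof}
For a groupoid $\mathcal V$, the simplicial groupoid $\Fun(\Theta_\bullet,\mathcal V)$ is the \v Cech nerve of the diagonal $\mathcal V\to\mathcal V\times\mathcal V$. Its realization is the union of the components met by the diagonal. Hence $k_G(F)$ is the group completion of $\coprod_mBG(m)\times BG(m)$, which is $\Z\times BG\times BG$.
\end{proof}

\subsection{Reduction to Finite Quotients}

Let $\mathcal C$ be the class of nilpotent groups of class less than $q$, or the class of solvable groups of derived length at most $q$. We first show how to pass from compact Lie groups in $\mathcal C$ to arbitrary ones. This step plays the role of the decompositions over abelian subgroups in \cite{AG,OW}.

\begin{lemma}\label{MZ}
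A compact Lie group $G$ has finitely many closed subgroups $S_1,\dots,S_r\in\mathcal C$ such that every subgroup of $G$ belonging to $\mathcal C$ is conjugate into some $S_i$.
\end{lemma}
\begin{proof}
The class $\mathcal C$ is defined by a group law. So it is preserved by taking closures, and the closed subgroups in $\mathcal C$ form a compact space in the Hausdorff metric. By \cite{MZ}, each closed subgroup $S$ has a neighborhood in $G$ all of whose subgroups are conjugate into $S$. Now take a finite subcover.
\end{proof}

\begin{lemma}\label{reduction}
Let $L$ be a finitely generated cosimplicial group with terms in $\mathcal C$, let $L\to\cdots\to L(2)\to L(1)$ be a tower of quotients, and let $\F$ be a field. Suppose that
\[\colim_jB(L(j),G)_{hG}\longrightarrow B(L,G)_{hG}\]
is an $\F$-homology isomorphism for all compact Lie groups $G\in\mathcal C$. Then this holds for all compact Lie groups. Consequently $\colim_jk_G(L(j))\to k_G(L)$ is an $\F$-homology isomorphism for $G=U,O,Sp$.
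\end{lemma}
\begin{proof}
Let $G$ be a compact Lie group. For a compact $G$-space $X$ and a finitely generated group $\Gamma$, consider the $G$-space
\[\Lambda_\Gamma(X)=\{(\rho,x)\in\Hom(\Gamma,G)\times X\mid \rho(\Gamma)\text{ fixes }x\}.\]
Call $X$ \emph{good} if $\colim_j|\Lambda_{L(j)}(X)|_{hG}\to|\Lambda_L(X)|_{hG}$ is an $\F$-homology isomorphism. We must show that a point is good.

We have $\Lambda_\Gamma(G/S\times D^i)=(G\times_S\Hom(\Gamma,S))\times D^i$. The functor $\Lambda_\Gamma$ takes an equivariant cell attachment to a pushout, since the comparison map is a continuous bijection of compact Hausdorff spaces. By the hypothesis and induction on cells, every finite $G$-CW-complex with isotropy groups in $\mathcal C$ is good. By \cite{I} this applies to all positive powers of the $G$-manifold $M=\coprod_iG/S_i$, with $S_i$ as in Lemma \ref{MZ}.

For $\Gamma\in\mathcal C$, the map $\Lambda_\Gamma(M)\to\Hom(\Gamma,G)$ is a surjection of compact spaces, and its \v Cech nerve is $[s]\mapsto\Lambda_\Gamma(M^{s+1})$. Proper surjections satisfy descent for sheaf cohomology \cite[Section 5.3]{D}. All these spaces are semi-algebraic, hence triangulable, so their sheaf and singular cohomology agree. Therefore
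\[\colim_{[s]\in\Delta^{\rm op}}\Lambda_\Gamma(M^{s+1})\longrightarrow\Hom(\Gamma,G)\]
is an $\F$-homology isomorphism. It is equivariant and natural in $\Gamma$, so a point is good.

The last assertion follows because a map of $E_\infty$-spaces which is an $\F$-homology isomorphism remains one after any number of bar constructions.
\end{proof}

\begin{prop}\label{rational}
For $G=U,O,Sp$ and $q\geq2$, the map $k_G(F/\Gamma^2)\to k_G(F/\Gamma^q)$ is a rational equivalence.
\end{prop}
\begin{proof}
By Lemma \ref{reduction} for a constant tower, it suffices to show that $B(2,S)\to BS$ is a rational homology isomorphism for every compact nilpotent Lie group $S$. The identity component $T$ of $S$ is a torus. It is central, because the finite group $S/T$ acts unipotently on $\pi_1T$. Hence $BT\to BA$ is a rational homology isomorphism whenever $T\subset A\subset S$. The space $B(2,S)$ is the union of the $BA$ with $A$ abelian and containing $T$. These subgroups are finite in number and closed under intersection, so $BT\to B(2,S)$ is a rational homology isomorphism by Mayer--Vietoris.
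\end{proof}

For a finitely generated group $\Gamma$, let $\Gamma\langle j\rangle$ be the quotient by the intersection of all subgroups of index at most $j$. It is finite and functorial in $\Gamma$. Put $\hat k_G(L)=\colim_jk_G(L\langle j\rangle)$.

\begin{prop}\label{finite}
Let $L$ be as in Theorem \ref{cocycles}, or let $L=F/F^{(q)}$. Then $\hat k_G(L)/p\to k_G(L)/p$ is an equivalence for every prime $p$ and $G=U,O,Sp$.
\end{prop}
\begin{proof}
The spectra are connective, so it is enough to check the hypothesis of Lemma \ref{reduction} for $\F_p$. Let $S\in\mathcal C$ be a compact Lie group. Its identity component $T$ is a torus, with torsion subgroup $T_\tor$, and $D=T/T_\tor$ is a rational vector space. Since $H^2(S/T;D)=0$, there is a subgroup $S_\tor\subset S$ with $TS_\tor=S$ and $T\cap S_\tor=T_\tor$. It is locally finite. We give $T_\tor$ and $S_\tor$ the discrete topology.

The space of homomorphisms from a finite group to $S$ is a finite union of conjugacy classes. Thus $X_n=\colim_j\Hom(L_n\langle j\rangle,S)$ is the disjoint union of the conjugacy classes of homomorphisms $L_n\to S$ with finite image.

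$\bullet$ \emph{The nilpotent case.} Here $T$ is central, so $S\cong S_\tor\times D$ as an abstract group and $X_n=\Hom(L_n,S_\tor)$. Multiplication gives a continuous bijection
\[\Hom(L_n,T)\times_{\Hom(L_n,T_\tor)}X_n\longrightarrow\Hom(L_n,S).\]
It is a homeomorphism, since both sides consist of finitely many free orbits of the compact group $\Hom(L_n,T)$. The group $\Hom(L_n,T_\tor)$ acts freely on the discrete set $X_n$, so the balanced product is a homotopy orbit space. Realizing, we get
\[B(L,S)\simeq\big(B(L,T)\times|X|\big)_{hB(L,T_\tor)}.\]
It therefore suffices to show that $B(L,T_\tor)\to B(L,T)$ is a mod $p$ homology isomorphism, and we may take $T=\R/\Z$. In each degree, $\Hom(L_n,\Q/\Z)\to\Hom(L_n,\R/\Z)$ is a map of topological abelian groups which is onto on $\pi_0$ and has homotopy fiber $\Hom(L_n,\Q)$. So the homotopy fiber of the realization is $|\Hom(L,\Q)|$. This space is connected because $L$ is reduced, and it is a product of rational Eilenberg--MacLane spaces. Hence it is mod $p$ acyclic.

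$\bullet$ \emph{The case $L=F/F^{(q)}$.} Here $\Hom(L_n,S)=S^n$. Consider the maps
\[(S_\tor^n)_{hS_\tor}\longrightarrow(X_n)_{hS}\longrightarrow(S^n)_{hS}.\]
The composite realizes to $BS_\tor\times BS_\tor\to BS\times BS$. This is a mod $p$ homology isomorphism, by the case of a torus and the Serre spectral sequence over $B(S/T)$. We show that the first map is a mod $p$ homology isomorphism for each $n$.

The set $S/S_\tor$ is an affine space over $D$, on which $S$ acts affinely. A finite subgroup $P\subset S$ fixes the barycenter of an orbit, so it is conjugate into $S_\tor$. Suppose that $P\subset S_\tor$, and let $C$ be its centralizer in $S$, with identity component $C_0\subset T$. The norm $t\mapsto\prod_{g\in P}gtg^{-1}$ maps $T$ into $C_0$ and maps $D$ onto $D^P$. Hence $C_0$ acts transitively on $(S/S_\tor)^P$. This has two consequences. First, two tuples in $S_\tor$ which are conjugate in $S$ are conjugate in $S_\tor$, so our map is a bijection on components. Second, $C=C_0(C\cap S_\tor)$, and $C_0\cap S_\tor$ is the torsion subgroup of $C_0$. On each component our map has the form $B(C\cap S_\tor)\to BC$, and this is a mod $p$ homology isomorphism as before.
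\end{proof}

\subsection{Cosimplicial Finite Sets}

Let $Y$ be a cosimplicial finite set and let $Y^{-1}$ be the equalizer of $d^0,d^1\colon Y^0\to Y^1$. We regard $Y^{-1}$ as a constant cosimplicial subset of $Y$. The functions on $Y$ form a simplicial ring $\Z^Y$. The next lemma says that the homology of a module over this ring is supported on $Y^{-1}$. The case of the ring itself is well known; for the Frobenius argument compare \cite[Section 11]{BhS}.

\begin{lemma}\label{support}
Let $I\subset\Z^Y$ be the ideal of functions vanishing on $Y^{-1}$. For every simplicial $\Z^Y$-module $M$, the map $M\to M/IM$ is a homology isomorphism.
\end{lemma}
\begin{proof}
Let $\ell$ be a prime. If $d^0y=d^1y'$, then applying $s^0$ gives $y=y'$. So for $y\in Y^0\setminus Y^{-1}$, the characteristic function of $y$ is the boundary of that of $d^0y$. This shows that $\pi_0(\F_\ell^Y)=\F_\ell^{Y^{-1}}$. The $\ell$-th power map of $\F_\ell^Y$ is the identity. As a pointed map it factors through the reduced diagonal into the $\ell$-fold smash power, so it is zero on $\pi_i$ for $i>0$. Hence these groups vanish, and $I/\ell$ is acyclic. As $I$ is degreewise finitely generated and free, and $\ell$ is arbitrary, $I$ is acyclic.

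Each $I_n$ is generated by an idempotent. Therefore $IM=M\otimes_{\Z^Y}I$, and the bar complex with terms $M\otimes(\Z^Y)^{\otimes s}\otimes I$ resolves it degreewise. Each term is acyclic by the Eilenberg--Zilber and K\"unneth theorems, so $IM$ is acyclic.
\end{proof}

\begin{corl}\label{artin}
Let $A$ be a simplicial commutative ring with every $A_n$ Artinian and $A_0$ local. Let $\mathfrak m$ be the kernel of a surjection from $A$ to a constant simplicial field. For every simplicial $A$-module $M$, the localization $M\to M_{\mathfrak m}$ is a homology isomorphism.
\end{corl}
\begin{proof}
Take $Y=\operatorname{Spec}A$, so that $Y^{-1}=\{\mathfrak m\}$. The primitive idempotents define a map of simplicial rings $\Z^Y\to A$, and $M/IM=M_{\mathfrak m}$.
\end{proof}

\subsection{1-cocycles and $k_G(L)$ Modulo $p$}

Fix a prime $p$ and let $G$ be $U$, $O$ or $Sp$. For a groupoid $X$ write $\K(X)=K_G^X/p$. For a cosimplicial groupoid $X$ write $\K(X)=|\K(X^\bullet)|$.

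\begin{prop}\label{AS}
For a reduced cosimplicial finite group $P$, the map $\alpha\colon k_G(P)[\beta^{-1}]/p\to\K(BP)$ is an equivalence.
\end{prop}
\begin{proof}
Let $A_n$ be $R(P_n)/p^2$ if $G=U$, and $RO(P_n)/p^2$ otherwise. Let $\mathfrak m$ be the kernel of the dimension map $A\to\F_p$. The groups $\pi_t(k_G(P_n)[\beta^{-1}]/p)$ are finite and form a simplicial $A$-module. By (K2) and the exactness of completion, $\pi_t\K(BP_n)$ is the completion of this finite module at the augmentation ideal, which is its localization at $\mathfrak m$. Apply Corollary \ref{artin}.
\end{proof}

A \emph{finite $p$-groupoid} is a groupoid with finitely many isomorphism classes, whose automorphism groups are finite $p$-groups. These are closed under finite limits. The following is a special case of \cite[Theorem B]{BCSY} at height one, which extends results of \cite[Section 5.4]{HL}.

\begin{prop}\label{EM}
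Let $E$ be a $K(1)$-local commutative ring spectrum. The functor $X\mapsto E^X$ takes pullbacks of finite $p$-groupoids to pushouts of $K(1)$-local commutative $E$-algebras.
\end{prop}

We apply this to $E=KU^\wedge_p$ or $KO^\wedge_p$, which also covers $KSp\simeq\Sigma^4KO$. For $KO$-modules, $K(1)$-localization is $p$-completion, so it can be ignored modulo $p$.

\begin{prop}\label{pgroups}
For a reduced cosimplicial finite $p$-group $P$, the evaluation map $\K(BP)\to\K(Z^1(P))$ is an equivalence.
\end{prop}
\begin{proof}
By Proposition \ref{EM}, the functor $X\mapsto E^X$ takes finite limits of finite $p$-groupoids to colimits of $K(1)$-local commutative $E$-algebras. A limit over $\Delta_{\leq m}$ can be computed over a punctured $(m+1)$-cube \cite[Lemma 1.2.4.17]{Lu}, so it is a finite limit. By (\ref{tot}), $E^{Z^1(P)}$ is then the colimit of the algebras $E^{BP_n}$ over $\Delta^{\rm op}_{\leq m}$ for every $m\geq2$, and hence over $\Delta^{\rm op}$. Colimits of commutative algebras over $\Delta^{\rm op}$ are computed in the underlying $K(1)$-local modules. Now reduce modulo $p$.
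\end{proof}

\begin{proof}[Proof of Theorem \ref{cocycles}]
Let $P(j)$ be the largest degreewise $p$-group quotient of $L\langle j\rangle$. Since $L_n\langle j\rangle$ is finite and nilpotent, its map onto $P(j)_n$ has kernel of order prime to $p$, and so induces an equivalence on $\K(B-)$. Propositions \ref{finite}, \ref{AS} and \ref{pgroups} give
\[k_G(L)[\beta^{-1}]/p\simeq\colim_j\K(BL\langle j\rangle)\simeq\colim_j\K(BP(j))\simeq\colim_j\K\big(Z^1(P(j))\big).\]
Finally, $Z^1(L^\wedge_p)$ is the inverse limit of the finite sets $Z^1(P(j))$. By naturality of $\alpha$, the value of the resulting function at a cocycle of $L$ is given by the corresponding evaluation map.
\end{proof}

\begin{exam}\label{Z1}
The $p$-adic cocycles of $F/\Gamma^q$ are the powers $a_1^t$, $t\in\Z_p$, for which $(a_1a_2)^t=a_1^ta_2^t$.

$\bullet$ For $q=2$ every $t$ occurs. We recover the classical isomorphism $KU_0(\CP^\infty;\Z/p)\cong C(\Z_p,\Z/p)$.

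$\bullet$ For $q\geq3$, the two sides differ in the $p$-adic Heisenberg group by $[a_1,a_2]^{\pm t(t-1)/2}$. So only $t=0$ and $t=1$ occur.
\end{exam}

Together with Lemma \ref{free}, this gives the following.

\begin{corl}\label{v1}
For $q\geq3$ and every prime $p$, the map $k_G(F/\Gamma^q)[\beta^{-1}]/p\to k_G(F)[\beta^{-1}]/p$ is an equivalence.
\end{corl}

\begin{proof}[Proof of Corollary \ref{classical}]
For a $ko$-module $M$, the mod $p$ $v_1$-periodic homotopy groups of $\Omega^\infty M$ are $\pi_*(M[\beta^{-1}]/p)$. So for $U$, $O$ and $Sp$ the result follows from Lemma \ref{deloop}, Proposition \ref{rational} and Corollary \ref{v1}. The homomorphism $A\mapsto\det(A)^{-1}\oplus A$ maps $U$ to $SU$. On each $SU(m)$ it is conjugate to the inclusion by an element of the connected group $SU$. Hence $\pi_*B(L,SU)$ is a retract of $\pi_*B(L,U)$, naturally in $L$, and likewise with coefficients. The same argument applies to $SO\subset O$.
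\end{proof}

\section{Homotopy Type of $B(q,U)$}

\subsection{Commutative K-theory and the 1-skeleton}\label{skeleton}

Realizing the equivalences in (K1) gives the equivalence $k(2)\simeq ku\wedge\CP^\infty_+$ of \cite{Gr}. Thus $\pi_*k(2)$ is free over $\Z[\beta]$ on classes $y_j$ of degree $2j$, $j\geq 0$. These are dual to the powers of $(\lambda-1)/\beta$, where $\lambda$ is the universal line bundle. In terms of $x=y_1/\beta$ one has $y_j=\binom xj\beta^j$, so
\[\pi_{2n}k(2)=\{f\beta^n\mid f\in\Q[x],\ \deg f\leq n,\ f(\Z)\subset\Z\}.\]
The maps $\ev_0$ and $\ev_1$ classify the trivial line bundle and $\lambda$. They send $f\beta^n$ to $f(0)\beta^n$ and $f(1)\beta^n$.

The $1$-skeleton of $k(q)$ only involves $F_0$ and $F_1$. So it is $ku\wedge\CP^1_+$ for every $q$, with basis $1,y_1$. By Lemma \ref{free}, the composite $\sk_1k(q)\to k(q)\to k(F)$ is an equivalence. We obtain a splitting of $ku$-modules, natural in $q$,
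\begin{equation}\label{split}
k(q)\simeq k(F)\vee\bar k(q),\qquad\bar k(q)=k(q)/\sk_1k(q).
\end{equation}
The spectrum $\bar k(q)$ is $1$-connected. An element $u\in\pi_tk(F_2/\Gamma^q_2)$ defines a class $[u]\in\pi_{t+2}\bar k(q)$. This class vanishes if $u$ is degenerate or is a boundary $\sum(-1)^id_iv$.

For $q=2$, the quotient of consecutive skeleta $\sk_n/\sk_{n-1}$ is $ku\wedge S^{2n}$. So a fundamental class $u$ of the torus $\Hom(\Z^2,S^1)$ gives a generator of $\pi_4\bar k(2)\cong\Z$. That is, $[u]=\pm y_2$.

\subsection{The Heisenberg Group}

Let $\Hei=F_2/\Gamma^3_2$ and $z=[a_1,a_2]$. In a representation of $\Hei$ the eigenspaces of $z$ are subrepresentations. Taking determinants, we see that an eigenvalue of multiplicity $m$ is an $m$-th root of unity. Hence $k(\Hei)=\bigvee_\zeta k(\Hei,\zeta)$, where $\zeta$ runs over the roots of unity and $k(\Hei,\zeta)$ is built from the representations on which $z$ acts by $\zeta$.

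Let $\zeta$ have order $d$. The irreducible representations on which $z$ acts by $\zeta$ are the twists $\chi\otimes\rho_\zeta$ of a single representation $\rho_\zeta$ of dimension $d$ by the characters $\chi\in T=\Hom(\Z^2,S^1)$. Moreover $\chi\otimes\rho_\zeta\cong\rho_\zeta$ if and only if $\chi^d=1$. So their isomorphism classes form a torus $T_\zeta$, and $T\to T_\zeta$ is a covering of degree $d^2$.

For any positive multiple $d'$ of $d$, these representations factor through $\Hei/\langle z^{d'}\rangle$, a group with the rational cohomology of $\Z^2$. The Atiyah--Segal map of this quotient, followed by the Chern character, gives a homomorphism
\[(r,s)\colon\pi_2k(\Hei,\zeta)\longrightarrow H^0(\Z^2;\Q)\oplus H^2(\Z^2;\Q)=\Q\oplus\Q,\]
which does not depend on $d'$. The number $r(u)$ is a virtual rank, and thus an integer. Let $\psi$ be an endomorphism of $\Hei$ which has determinant $m$ on $\Z^2$. Then $\psi(z)=z^m$, so $\psi^*$ maps $k(\Hei,\zeta)$ to $k(\Hei,\zeta^m)$, and
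\begin{equation}\label{natural}
r(\psi^*u)=r(u),\qquad s(\psi^*u)=m\,s(u).
\end{equation}

\begin{lemma}\label{heis}
The map $(r,s)$ is injective. The image of $s$ is $\frac1d\Z$, and the kernel of $s$ is generated by $\beta\rho_\zeta$.
\end{lemma}
\begin{proof}
The groups $\pi_*k(\Hei)$ were computed by Lawson \cite{L3}, and we first make their generators explicit. The irreducible representations in question form a principal $PU(d)$-bundle over $T_\zeta$. It lifts to $U(d)$, since $H^3(T_\zeta;\Z)=0$. So there is a continuous family $\mathcal E$ of representations over $T_\zeta$, whose fiber over each point represents that point. These families define $ku$-module maps $ku\wedge(T_\zeta)_+\to k(\Hei,\zeta)$. The monoid of isomorphism classes of representations of $\Hei$ is the free abelian topological monoid on $\coprod_\zeta T_\zeta$. By (K1) and the Dold--Thom theorem our maps are equivalences modulo $\beta$, and hence equivalences, as the spectra are connective.

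Thus $\pi_2k(\Hei,\zeta)=ku_2(T_\zeta)$ is free abelian on $\beta\rho_\zeta$ and a fundamental class $w$. The rational Chern classes of a flat unitary bundle vanish, so $(r,s)(\beta\rho_\zeta)=(d,0)$. It remains to show that $s(w)=\pm1/d$.

By Schur's lemma, the pullback of $\mathcal E$ to $T$ is the family $\chi\mapsto\chi\otimes\rho_\zeta$ tensored with a line bundle $\mathcal L$ on $T$. The associated bundle on $T\times B(\Hei/\langle z^d\rangle)$ therefore has Chern character
\[d\cdot\exp(c_1\mathcal L)\cdot\exp(t_1x_1+t_2x_2),\]
where $t_i$ and $x_i$ are dual bases of $H^1(T;\Z)$ and $H^1(\Z^2;\Z)$. On $ku_2(T)$, the map $(r,s)$ is slant product with this class. Its component in $H^*(T)\otimes H^2(\Z^2)$ is $\pm d\,t_1t_2x_1x_2$, so $s$ takes the value $\pm d$ on a fundamental class of $T$. Such a class maps to $\pm d^2w$ modulo $\beta\rho_\zeta$, and the result follows.
\end{proof}

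\begin{prop}\label{divisible}
There is a homomorphism $\Q\to\pi_4k(3)$ which sends $1$ to the image of $y_2$.
\end{prop}
\begin{proof}
Let $\psi_m$ be the endomorphism $a_1\mapsto a_1$, $a_2\mapsto a_2^m$ of $\Hei$, and let $u\in\pi_2k(\Hei,\zeta)$. By (\ref{natural}) and Lemma \ref{heis}, $\psi^*u=\psi_m^*u$ for every endomorphism $\psi$ of determinant $m$. For the same reason $\psi_0^*u=r(u)\beta$, which is degenerate.

Let $\phi\colon F_3/\Gamma^3_3\to\Hei$ send $(a_1,a_2,a_3)$ to $(a_1,a_2^m,a_2^{m'})$. The endomorphisms $\phi d^0,\dots,\phi d^3$ have determinants $0$, $m'$, $m+m'$ and $m$. So the boundary of $\phi^*u$ gives the relation $[\psi^*_{m+m'}u]=[\psi_m^*u]+[\psi^*_{m'}u]$ in $\pi_4\bar k(3)$. Hence
\begin{equation}\label{linear}
[\psi_m^*u]=m[u].
\end{equation}

For $d\geq1$ let $\zeta_d=e^{2\pi i/d}$ and
\[W_d=\{[u]\mid u\in\pi_2k(\Hei,\zeta_d),\ s(u)=1/d\}\subset\pi_4\bar k(3).\]
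By Lemma \ref{heis}, $W_d$ is a coset of the cyclic group generated by $[\beta\rho_{\zeta_d}]$. This group is finite, because $d[\beta\rho_{\zeta_d}]=[\psi_d^*\beta\rho_{\zeta_d}]=[d\beta]=0$. By (\ref{natural}) and (\ref{linear}), multiplication by $m$ maps $W_{md}$ into $W_d$. An inverse limit of nonempty finite sets is nonempty, so we can choose $w_n\in W_{n!}$ with $(n+1)w_{n+1}=w_n$ for all $n\geq1$. Then $1/n!\mapsto w_n$ defines a homomorphism $\Q\to\pi_4\bar k(3)$, and $w_1=\pm y_2$ by Section \ref{skeleton}. Since $y_2$ maps to zero in $\pi_4k(F)$, the result follows from (\ref{split}).
\end{proof}

\subsection{Splitting of $B(q,U)$}

\begin{proof}[Proof of Theorem \ref{main}]
Realize the homomorphism of Proposition \ref{divisible} by a map from the rational sphere spectrum $\Sigma^4S_\Q$ to $k(3)$, and compose with $k(3)\to k(q)$. As $k(q)$ is a $k(2)$-algebra, this extends to a $k(2)$-module map $\Sigma^4k(2)_\Q\to k(q)$. Let
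\[\mu\colon\Sigma^4k(2)_\Q\longrightarrow\bar k(q)\]
be its composite with the projection. By Proposition \ref{rational} and (\ref{split}), $\pi_*\bar k(q)_\Q$ is the ideal of elements $f\beta^n\in\pi_*k(2)_\Q$ with $f(0)=f(1)=0$. Rationally $\mu$ is multiplication by $y_2=\frac12x(x-1)\beta^2$, which is an isomorphism onto this ideal. So $\mu$ provides a $ku$-linear section of the rationalization $\bar k(q)\to\bar k(q)_\Q$. If $\T_q$ denotes the fiber of the rationalization, we obtain
\begin{equation}\label{three}
k(q)\simeq k(F)\vee\Sigma^4k(2)_\Q\vee\T_q.
\end{equation}

The spectrum $\T_q$ has torsion homotopy groups, and it is $1$-connected because it is a summand of $\bar k(q)$. By Corollary \ref{v1}, $\T_q[\beta^{-1}]/p=0$ for every prime $p$. So the groups $\pi_*\T_q[\beta^{-1}]$ are both torsion and uniquely divisible, and they vanish.

Now pass to the fiber of $\ev_0$ in (\ref{three}) and apply Lemma \ref{deloop}. This gives the splitting of $B(q,U)$, since $\pi_{2n}\Sigma^4k(2)_\Q$ has dimension $n-1$ for $n\geq1$. Finally, consider the ring homomorphism $\pi_*k(q)\to\pi_*k(q)_\Q\cong\pi_*k(2)_\Q$. Its kernel is $\pi_*\T_q$. By (\ref{three}), its image in degree $2n$ is spanned by the $f\beta^n$ with $\deg f\leq n$ for which $f$ either lies in $\Z+\Z x$ or is divisible by $x(x-1)$. That is, the image is
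\[\{f\beta^n\mid f\in\Q[x],\ \deg f\leq n,\ f(0),f(1)\in\Z\}.\]
Inverting $\beta$ finishes the proof.
\end{proof}

\subsection{The Torsion Factor}

For a finitely generated group $\Gamma$, let $\widehat R(\Gamma)=\colim_jR(\Gamma\langle j\rangle)$ be the Grothendieck ring of complex representations with finite image.

\begin{prop}
Let $q\geq3$ and $s\geq2$. Then $\pi_s(\T_q/\beta)$ is the $s$-th homology group of the simplicial ring $[n]\mapsto\widehat R(F_n/\Gamma^q_n)$.
\end{prop}
\begin{proof}
Let $L=F/\Gamma^q$. For $P$ finite we have $\pi_*k(P)=R(P)[\beta]$, so the homology groups in question are the homotopy groups of $\hat k(L)/\beta$. Corollary \ref{artin} for the rings $R(L\langle j\rangle)\otimes\Q$ shows that the fiber of $\hat k(L)\to ku$ is rationally trivial. By Proposition \ref{finite}, its map to $\tilde k(L)$ has rational cofiber. So it is the fiber of $\tilde k(L)\to\tilde k(L)_\Q$, which by (\ref{three}) is $\Sigma(ku_\Q/ku)\vee\T_q$. Modulo $\beta$, the first summand is concentrated in degree $1$.
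\end{proof}

In the lowest degree we can be more direct. By the skeletal spectral sequence, $\pi_2\bar k(q)$ is the quotient of $\pi_0k(F_2/\Gamma^q_2)$ by the trivial representation and the boundaries. Here $\pi_0k(\Gamma)$ is the Grothendieck group of deformation classes of unitary representations of $\Gamma$.

\begin{proof}[Proof of Theorem \ref{strict}]
Let $L=F/\Gamma^{q+1}$ and $A_n=\Gamma^q_n/\Gamma_n^{q+1}$. This is a central subgroup of $L_n$ contained in the commutator subgroup. A representation $\rho$ of $L_n$ is the sum of its eigenspaces $\rho_\chi$ for the characters $\chi$ of $A_n$. Taking determinants, we see that if $\rho_\chi\neq0$ then $\chi$ has finite order dividing $\dim\rho_\chi$. In particular only finitely many $\chi$ occur in each dimension, and $\dim\rho_\chi$ is invariant under deformation.

Let $X$ be the set of nontrivial characters by which $A_2$ acts on irreducible $2$-dimensional representations of $L_2$. They have order $2$. Writing $\chi_{(2)}$ for the $2$-primary part of $\chi$, we get a homomorphism
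\[\varphi\colon\pi_0k(L_2)\to\Z/2,\qquad\varphi(\rho)=\sum_{\chi_{(2)}\in X}\tfrac12\dim\rho_\chi.\]
It vanishes on the representations of $F_2/\Gamma^q_2$. It takes the value $1$ on the standard representation of the generalized quaternion group of order $2^{q+1}$, which has two generators and class $q$. By (\ref{split}), it is enough to prove that $\sum_i\varphi(d_i\rho)=0$ for every irreducible representation $\rho$ of $L_3$.

By \cite[Theorem 6.6]{LM}, $\rho$ is a twist by a character of a representation with finite image. Twisting does not change $\varphi(d_i\rho)$, so we may assume that the image is finite. As the image is nilpotent, $\rho=\sigma\otimes\tau$ with $\sigma$ and $\tau$ irreducible, the image of $\sigma$ a $2$-group, and the image of $\tau$ of odd order. Then $\varphi(d_i\rho)=\dim\tau\cdot\varphi(d_i\sigma)$. Since $A_3$ acts on $\sigma$ by a single character and $\dim\sigma$ is a power of $2$, we have $\varphi(d_i\sigma)=0$ unless $\dim\sigma=2$.

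Suppose that $\dim\sigma=2$. Then $\varphi(d_i\sigma)=1$ if and only if the image of $d_i\sigma$ has class exactly $q$. The image $D$ of $\sigma$ in $PU(2)\cong SO(3)$ is dihedral of order $2^c$ for some $c\geq2$. Its preimage in $SU(2)$ is generalized quaternion of class $c$, and all proper subgroups of the preimage have smaller class. Scalars do not affect commutators, so $c\leq q$. If $c<q$, then all $\varphi(d_i\sigma)$ vanish. If $c=q$, then $\varphi(d_i\sigma)=1$ if and only if $d_i\sigma$ maps onto $D$, or equivalently onto $D^{\rm ab}=\F_2^2$. Let $g_1,g_2,g_3\in\F_2^2$ be the images of the generators. Then
\[\sum_i\varphi(d_i\sigma)=\det(g_2,g_3)+\det(g_1+g_2,g_3)+\det(g_1,g_2+g_3)+\det(g_1,g_2)=0.\qedhere\]
\end{proof}

\begin{exam}
Let $q=3$. The group $\pi_0k(\Hei)$ is free on the $\rho_\zeta$. For $\zeta^d=1$, let $f_d(\zeta)\in\pi_2\bar k(3)$ be the class of any $d$-dimensional representation on which $z$ acts by $\zeta$. An alternating form on $\Z^3$ with values in $\Q/\Z$ is pulled back along a surjection onto $\Z^2$. So if a central character $(\zeta_{12},\zeta_{13},\zeta_{23})$ of $F_3/\Gamma^3_3$ has order $d$, the corresponding irreducible representations have dimension $d$. Their boundary is
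\[f_d(\zeta_{23})-f_d(\zeta_{13}\zeta_{23})+f_d(\zeta_{12}\zeta_{13})-f_d(\zeta_{12}).\]
Since $f_d(1)=0$, these relations say exactly that each $f_d$ is a homomorphism. Thus $\pi_2\bar k(3)$ has generators $g_d=f_d(\zeta_d)$ and relations $g_1=0$ and $m(g_{md}-g_d)=0$. Its localization at $p$ is the $\F_p$-vector space with basis $g_{p^i}-g_{p^{i-1}}$, $i\geq1$. Therefore
\[\pi_2B(3,U)\cong\Z\oplus\bigoplus_{p\text{ prime}}\ \bigoplus_{i\geq1}\Z/p.\]
\end{exam}

\section{The Derived Series}

In this section $L=F/F^{(q)}$ with $q\geq2$, and we prove Theorem \ref{solvable}.

\subsection{Finite Covers of $\Theta$}

For $j\geq2$ define the cosimplicial groups
\[Q=(F/F^{(q-1)})\langle j\rangle,\qquad N=\ker(F\to Q),\qquad\Pi(j)=F/[N,N],\qquad P(j,\nu)=F/[N,N]N^\nu.\]
The last two are quotients of $L$, and $P(j,\nu)$ is degreewise finite for $\nu\geq 1$.

\begin{lemma}\label{cofinal}
We have $k_G(L)\simeq\colim_jk_G(\Pi(j))$ and $\hat k_G(L)\simeq\colim_{j,\nu}k_G(P(j,\nu))$, where the $\nu$ are ordered by divisibility.
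\end{lemma}
\begin{proof}
Let $S$ be a compact Lie group of derived length at most $q$, with identity component $T$. The closure $B$ of $S^{(q-1)}$ is an abelian normal subgroup. Its automorphism group is discrete, so it is centralized by the torus $T$. Hence $TB$ is abelian and normal, and $S/TB$ is finite of derived length less than $q$. If $j\geq|S/TB|$, every homomorphism $F_n\to S$ sends $N_n$ into $TB$, and so factors through $\Pi(j)_n$. By Lemma \ref{MZ}, for each $m$ and all large $j$ we have $\Hom(L,G(m))=\Hom(\Pi(j),G(m))$. This proves the first statement. It also shows that every finite quotient of $L_n$ is a quotient of some $P(j,\nu)_n$, which proves the second.
\end{proof}

Fix $j$. Let $\widetilde\Theta_n\to\Theta_n$ be the based covering with fundamental group $N_n$. The $\widetilde\Theta_n$ form a cosimplicial finite graph with a free action of the cosimplicial group $Q$. Let $V$ be its cosimplicial set of vertices, so that $V/Q=\{0,1\}$. Let $\partial\colon C_1\to C_0$ be its cellular chain complex, with coefficients to be specified. We need two observations.

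\begin{enumerate}
\item[(E)] For an order preserving map $f\colon[n]\to[1]$, let $h_f$ be the endomorphism of $C_1(\widetilde\Theta_n)$ which multiplies the edges over $\varepsilon_i$ by $f(i)$. It commutes with $Q_n$, and $h_f\theta_*=\theta_*h_{f\theta}$ for each $\theta\colon[n']\to[n]$. So the $h_f$ form a $Q$-equivariant cosimplicial homotopy between zero and the identity of $C_1$.
\item[(V)] The graph $\widetilde\Theta_0$ is a single edge. The two cofaces $\widetilde\Theta_0\to\widetilde\Theta_1$ agree on the vertex $0$. They differ on the vertex $1$, because $Q_1$ is nontrivial. As $Q_1$ acts freely, the two images of a $0$-chain, or of an unordered tuple of vertices, of $\widetilde\Theta_0$ lie in the same $Q_1$-orbit if and only if it involves at most one of the two vertices.
\end{enumerate}

\subsection{Rational Homotopy}

\begin{prop}\label{solQ}
The map $k_G(\Pi(j))\to k_G(F)$ is a rational equivalence.
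\end{prop}
\begin{proof}
Extension and restriction of scalars give natural maps $k_G\to k_U\to k_G$ with composite $2$, for $G=O$ and $Sp$. So we may assume that $G=U$.

Let $A=N/[N,N]$. The simplicial group $M=\pi_tk(\Pi(j)_\bullet)\otimes\Q$ is a module over $R(Q)\otimes\Q$. By Corollary \ref{artin} it has the same homology as its localization $M_{\mathfrak m}$ at the augmentation ideal. In degree $n$ we have restriction and induction maps between $k(\Pi(j)_n)$ and $k(A_n)$. One composite is the sum of the actions of the elements of $Q_n$. The other is multiplication by the regular representation of $Q_n$, which is $|Q_n|$ times the idempotent belonging to $\mathfrak m$. Hence restriction identifies $M_{\mathfrak m}$ with $(\pi_tk(A_\bullet)\otimes\Q)^Q$. By (K1),
\[\pi_*k(A_n)\otimes\Q=\Lambda^*H^1(\widetilde\Theta_n;\Q)[\beta].\]
So we have to compute the homology of $(\Lambda^iH^1(\widetilde\Theta;\Q))^Q$.

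Let $C^1$ denote the rational $1$-cochains and let $W=\Q^V/\Q$. The exact sequence $0\to W\to C^1\to H^1\to0$ gives the Koszul resolution
\[0\to\Sym^iW\to\Sym^{i-1}W\otimes C^1\to\cdots\to\Lambda^iC^1\to\Lambda^iH^1\to0.\]
Take $Q$-invariants. By (E), all the terms containing $C^1$ are acyclic. Thus
\[H_s\big((\Lambda^iH^1)^Q\big)\cong H_{s-i}\big((\Sym^iW)^Q\big).\]
Next, $\Sym^iW$ is the cokernel of the injection $\Sym^{i-1}\Q^V\to\Sym^i\Q^V$ given by multiplication with the constant function $1$. We regard $(\Sym^i\Q^V)^Q$ as the functions on $V^{\times i}/(Q\times\Sigma_i)$. By Lemma \ref{support} and (V), for $i\geq1$ its homology is $\Q^2$ in degree zero, detected by evaluation at the two constant tuples. Multiplication with $1$ preserves these values. Therefore $(\Sym^iW)^Q$ is acyclic for $i\geq2$, and has homology $\Q$ in degree zero for $i=0,1$.

It follows that the $E^2$-page of the skeletal spectral sequence for $k(\Pi(j))_\Q$ is free over $\Q[\beta]$ on generators of total degrees $0$ and $2$. The same is true of $\pi_*k(F)_\Q$. Since $\Pi(j)_1=F_1$, our map is split by the $1$-skeleton as in (\ref{split}), and so it is a rational equivalence.
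\end{proof}

\subsection{Periodic Homotopy Modulo $p$}

\begin{prop}\label{solp}
Let $P=P(j,p^r)$ with $r\geq1$. Then $(\ev_0,\ev_1)\colon\K(BP)\to\K(\{0,1\})$ is an equivalence.
\end{prop}
\begin{proof}
Take chains with coefficients in $\Z/p^r$. Let $\overline C_0$ and $Y$ be the sets of $0$-chains whose coefficients add up to $0$ and to $1$ respectively. Then $V\subset Y$, and $C_1$ acts transitively on $Y$ through $\partial\colon C_1\to\overline C_0$. Sending a path to its chain defines a $Q$-equivariant functor $\widetilde\Theta\to Y\mm C_1$ of connected groupoids. On fundamental groups it is the projection $N\to N/[N,N]N^{p^r}$. Dividing by $Q$, we identify $BF\to BP$ with $\Theta\to Y\mm(C_1\rtimes Q)$. The map in the statement is thus induced by
\begin{equation}\label{two}
\{0,1\}\simeq V\mm Q\longrightarrow Y\mm Q\longrightarrow Y\mm(C_1\rtimes Q).
\end{equation}

The groups $\pi_t\K(Y^n\mm Q_n)$ form a simplicial module over $\Z^{Y/Q}$, and $(Y/Q)^{-1}=V/Q$ by (V). By Lemma \ref{support}, the first map in (\ref{two}) induces an equivalence on $\K$.

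For the second map, fix a cosimplicial degree. The groupoid $Y\mm C_1$ is the pullback of the $Q$-equivariant diagram of finite $p$-groupoids $BC_1\to B\overline C_0\leftarrow Y\mm\overline C_0$. Apply Proposition \ref{EM} and write the pushout of algebras as a bar construction. We get a $Q$-equivariant equivalence
\[\K(Y\mm C_1)\simeq\colim_{[s]\in\Delta^{\rm op}}\K\big(BC_1\times(B\overline C_0)^s\times Y\mm\overline C_0\big).\]
For a finite group acting on a $K(1)$-local spectrum, the $K(1)$-local homotopy orbits agree with the homotopy fixed points \cite{HS}. So homotopy fixed points commute with this colimit, and
\[\K\big(Y\mm(C_1\rtimes Q)\big)\simeq\colim_{[s]\in\Delta^{\rm op}}\K\Big(\big(BC_1\times(B\overline C_0)^s\times Y\mm\overline C_0\big)\mm Q\Big).\]
This formula is natural in the cosimplicial degree, so it remains true after realization. It also holds with $C_1$ replaced by $0$, compatibly with $0\to C_1$. For fixed $s$, the cosimplicial groupoid on the right does not involve $\partial$. By (E), the map induced on it by $0\to C_1$ is a cosimplicial homotopy equivalence, and hence gives an equivalence on $\K$. Taking the colimit over $s$, we see that the second map in (\ref{two}) induces an equivalence on $\K$.
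\end{proof}

\begin{proof}[Proof of Theorem \ref{solvable}]
The map $k_G(L)\to k_G(F)$ is a rational equivalence by Lemma \ref{cofinal} and Proposition \ref{solQ}. For a prime $p$, Lemma \ref{cofinal} and Propositions \ref{finite} and \ref{AS} give
\[k_G(L)[\beta^{-1}]/p\simeq\colim_{j,\nu}\K(BP(j,\nu)).\]
We may take $\nu$ divisible by $p$. If $p^r$ is the $p$-part of $\nu$, then the kernel of $P(j,\nu)\to P(j,p^r)$ has order prime to $p$ in each degree. By Proposition \ref{solp}, evaluation therefore identifies every term of the colimit with $(K_G\times K_G)/p$. By Lemma \ref{free}, the map $k_G(L)[\beta^{-1}]\to k_G(F)[\beta^{-1}]$ is an equivalence modulo $p$. As this holds for all $p$ and rationally, it is an equivalence.
\end{proof}

\end{document}
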